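\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\title[The uniform entropy bound for K\"ahler--Ricci shrinkers]
{A short proof of the uniform entropy bound for K\"ahler--Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short analytic proof of J.~Zhang's theorem that the entropy of a
K\"ahler--Ricci shrinker has a lower bound depending only on the dimension.
The argument
\begin{enumerate}
    \item uses the gradient flow of the soliton potential and classical facts
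    about Lelong numbers, in place of algebraicity and effective very
    ampleness;
    \item improves the bound from order $-n^2\log n$ to order $-n\log n$;
    \item also bounds the weighted volume of every smooth polarized Fano
    fibration.
\end{enumerate}
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A K\"ahler--Ricci shrinker is a connected complete K\"ahler manifold
$(X^n,\omega)$ with a smooth real function $f$ such that $\nabla f$ is real
holomorphic and
\begin{equation}\label{eq:shrinker}
 \operatorname{Ric}(\omega)+\ddb f=\omega,
 \qquad
 \Delta_\omega f+f-|\nabla^{1,0}f|^2=0.
\end{equation}
The second equation fixes the additive constant in $f$. Our conventions are
$g=\omega(\cdot,J\cdot)$, $\Delta_\omega=\frac12\Delta_g$ and
$|\nabla^{1,0}f|^2=\frac12|\nabla f|^2$. With $\xi=J\nabla f$, the
\emph{weighted volume} and Perelman's entropy $\boldsymbol\mu(g)$ are given by
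\begin{equation}\label{eq:weighted-volume}
 \mathbb W(\xi)=\frac1{(2\pi)^n}\int_Xe^{-f}\frac{\omega^n}{n!}
 =e^{\boldsymbol\mu(g)+n}.
\end{equation}
The compactness theory of Ricci shrinkers \cite{LLW} requires a lower bound
for the entropy. J.~Zhang \cite{Zhang} discovered that in the K\"ahler case
such a bound always holds. We give a new proof of his theorem, with a better
constant.

\begin{theorem}\label{int:entropy}
Every K\"ahler--Ricci shrinker of complex dimension $n\geq1$ satisfies
\[
 \mathbb W(\xi)\geq\frac1{\bigl(n(n+1)\bigr)^n\,n!},
 \qquad\text{that is,}\qquad
 \boldsymbol\mu(g)\geq-n-n\log\bigl(n(n+1)\bigr)-\log(n!).
\]
\end{theorem}

In \cite[Theorem~0.1]{Zhang} this is proved with the larger number
$N_n=2^{n+1}(n+1)!\,n(n+1)$ in place of $n(n+1)$. A uniform bound for compact
shrinkers was obtained earlier in \cite{GPSS}. Zhang's proof rests on three
substantial results:
\begin{itemize}
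 \item the theorem of Sun--Zhang \cite{SZ} that a shrinker is a polarized Fano
 fibration (Esparza--Zhang \cite{EZ} have since given a second proof);
 \item the formula of \cite{SZ} for $\mathbb W(\xi)$ as a limit of characters;
 \item an effective relative very ampleness theorem of Fujino, which
 supplies $N_n$.
\end{itemize}
Our proof of Theorem~\ref{int:entropy} uses none of them. It needs no
holomorphic sections and no vanishing theorem, and it does not need the
critical set of $f$ to be compact. We deduce the theorem from the following
statement, in which curvature does not appear.

\begin{theorem}\label{int:volume}
Let $(X^n,\omega)$ be a connected complete K\"ahler manifold such that
$[\omega]/2\pi$ is an integral class. Let $f$ be a smooth proper function,
bounded below, whose gradient is real holomorphic and complete. Assume that
\begin{equation}\label{eq:normalization}
 \Delta_\omega f=-f\qquad\text{at every critical point of }f.
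\end{equation}
Then
\[
 \int_{\{f\leq0\}}\omega^n\geq\left(\frac{2\pi}{n(n+1)}\right)^n.
\]
\end{theorem}

The idea is to consider the compact set $B_s$ of points whose upward gradient
trajectory never rises above the level $s$. Integrating along trajectories
gives an explicit compactly supported $\omega$-plurisubharmonic function $u_s$
whose poles lie in $B_s$. A trajectory starting near a lower set $B_c$ spends
a long time near the critical set, so $u_s$ has a definite Lelong number along
$B_c$. Among $n+1$ equally spaced levels, two consecutive ones give singular
loci of the same dimension. The volume of $\{f\leq0\}$ then dominates a fixed
multiple of the degree of a compact subvariety, and this degree is a positive
integer.

Each ingredient has a precedent. As in \cite{Zhang}, we use that the weights
at a fixed point add up to $-f$. Our bound for the negative weights is known
for circle actions on compact symplectic manifolds; see
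\cite[Lemma~2.19]{LP}. The function $u_s$ is a partial Legendre transform in
the sense of Kiselman \cite{Kiselman}, and such transforms are familiar from
geodesic rays \cite{RWN} and partial Bergman kernels \cite{RS}. The mass
estimate is the easiest case of Demailly's self-intersection inequalities
\cite{Dem93}. The pigeonhole argument on dimensions follows the gap argument
of Ein--K\"uchle--Lazarsfeld \cite{EKL}. Our contribution is to combine these
so that the flow itself supplies the required singular metrics.

\medskip

Since Theorem~\ref{int:volume} does not assume a soliton metric, it also gives
the algebraic version of the bound, \cite[Theorem~1.1]{Zhang}, with the same
improvement.

\begin{theorem}\label{int:fibration}
If $(\pi:X^n\to Y,\xi)$ is a polarized Fano fibration with $X$ smooth, then
its algebraic weighted volume is at least $\bigl(n(n+1)\bigr)^{-n}/n!$.
\end{theorem}

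Section~\ref{sec:weights} bounds the Hessian of $f$ at critical points.
Section~\ref{sec:potentials} constructs the functions $u_s$ and estimates
their Lelong numbers. Section~\ref{sec:volume} proves the three theorems.

\subsection*{Declaration on the use of AI}
The proofs and the text of this paper were produced by an AI system.

\section{Weights at critical points}\label{sec:weights}

From here until the end of Section~\ref{subsec:sublevel}, we work under the
hypotheses of Theorem~\ref{int:volume}. Integrality means that
$\int_Z\omega^d\in(2\pi)^d\Z$ for every integral $2d$-cycle $Z$. In
particular,
\begin{equation}\label{eq:degree}
 \int_W\omega^d\geq(2\pi)^d
 \quad\text{for every compact irreducible analytic set $W$ of dimension }
 d\geq0.
\end{equation}
If $f\leq0$ everywhere, then $X$ is compact and Theorem~\ref{int:volume}
follows from \eqref{eq:degree}. \emph{We therefore assume that $f$ takes a
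positive value}, and put
\[
 a:=-\min_Xf.
\]

Because $\nabla f$ is holomorphic, $\nabla^2f$ commutes with $J$, and
$\xi=J\nabla f$ is a Killing field with $\omega(\cdot,\xi)=df$. Its flow
$\psi_\theta$ preserves $f$. At a critical point $z$ we have
$d\psi_\theta=\exp(\theta J\nabla^2f)$. By \eqref{eq:normalization}, the
eigenvalues $\lambda_1,\ldots,\lambda_n$ of the Hermitian endomorphism
$\nabla^2f(z)$ satisfy
\begin{equation}\label{eq:trace}
 \lambda_1+\cdots+\lambda_n=-f(z)\leq a.
\end{equation}
It follows that $a>0$. Indeed, at a minimum point the $\lambda_j$ are
nonnegative with sum $a$. If they all vanished, the Killing field $\xi$ would
vanish there to first order, hence identically, and then $f\equiv0$.

\begin{lemma}\label{lem:hessian}
At every critical point $z$ with $f(z)\leq0$, one has $\nabla^2f\leq na\,g$.
\end{lemma}

\begin{proof}
By \eqref{eq:trace}, it suffices to show that every eigenvalue is at least
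$-a$. Let $-\lambda<0$ be an eigenvalue with eigenvector $v$, and let $M$ be
the component through $z$ of the fixed set of the isometry
$\psi_{2\pi/\lambda}$. Then $M$ is a closed submanifold, $v\in T_zM$, and
$\nabla f$ is tangent to $M$. Since $f$ is proper and bounded below, $f|_M$
attains its minimum at some point $z'$. This is a critical point of $f$ on
$X$, and $f(z')<f(z)$ because $\nabla^2f(v,v)<0$.

Choose a smooth path $\sigma:[0,1]\to M$ from $z'$ to $z$, and rotate it:
\[
 S:[0,1]\times\R/\tfrac{2\pi}{\lambda}\Z\longrightarrow X,
 \qquad S(\tau,\theta)=\psi_\theta(\sigma(\tau)).
\]
Both boundary circles are mapped to points, so $S$ defines an integral
$2$-cycle. Since $S^*\omega=(f\circ\sigma)'\,d\tau\wedge d\theta$, the number
\[
 \frac1{2\pi}\int S^*\omega=\frac{f(z)-f(z')}{\lambda}
\]
is a positive integer. Hence $\lambda\leq f(z)-f(z')\leq a$.
\end{proof}

\section{Flow potentials and Lelong numbers}\label{sec:potentials}

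We now use the gradient flow to produce singular potentials.
Lemma~\ref{lem:hessian} limits how fast nearby trajectories can separate, and
this bounds the Lelong numbers from below.

Let $\gamma_t$ be the flow of $\frac12\nabla f$, and write
$f_t=f\circ\gamma_t$ and $\omega_t=\gamma_t^*\omega$. Since $\gamma_t$ is
holomorphic,
\begin{equation}\label{eq:flow}
 \partial_t\omega_t=\ddb f_t,
 \qquad
 0\leq\sqrt{-1}\,\partial f_t\wedge\bar\partial f_t
 \leq(\partial_tf_t)\,\omega_t.
\end{equation}
The second statement is the pullback of
$0\leq\sqrt{-1}\,\partial f\wedge\bar\partial f\leq|\nabla^{1,0}f|^2\omega$.
For $s\leq0$, define
\[
 B_s:=\{x\in X: f_t(x)\leq s\text{ for all }t\geq0\},
 \qquad
 u_s:=\int_0^\infty\min\{f_t-s,\,0\}\,dt.
\]
The set $B_s$ is a compact subset of $\{f\leq s\}$.

\begin{lemma}\label{lem:psh}
The function $u_s$ vanishes on $\{f\geq s\}$, is locally bounded outside
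$B_s$, and is $\omega$-plurisubharmonic: $\omega+\ddb u_s\geq0$.
\end{lemma}

\begin{proof}
The first claim holds because $f_t$ is nondecreasing in $t$. If
$x\notin B_s$, then $f_\tau>s$ near $x$ for some $\tau$, and there the
integral reduces to one over $[0,\tau]$. This proves the second claim.

For the third, let $\chi$ be a smooth concave function with
$0\leq\chi'\leq1$. By \eqref{eq:flow} and $\chi''\leq0$,
\[
 \ddb\chi(f_t)
 =\chi'(f_t)\,\partial_t\omega_t
  +\chi''(f_t)\sqrt{-1}\,\partial f_t\wedge\bar\partial f_t
 \geq\partial_t\bigl(\chi'(f_t)\,\omega_t\bigr).
\]
Integrating in $t$ gives
\[
 \ddb\int_0^\tau\chi(f_t)\,dt
 \geq\chi'(f_\tau)\,\omega_\tau-\chi'(f)\,\omega\geq-\omega.
\]
Let $\chi$ converge uniformly to $\min\{\,\cdot-s,0\}$, and then let
$\tau\to\infty$. This exhibits $u_s$ as a decreasing limit of continuous
$\omega$-plurisubharmonic functions. The limit is not identically $-\infty$,
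because $f$ takes a positive value.
\end{proof}

We normalize the Lelong number of an $\omega$-plurisubharmonic function $u$ by
\[
 \nu(u,x):=\liminf_{y\to x}\frac{u(y)}{\log d_g(x,y)^2}.
\]
It equals the Lelong number at $x$ of the current
$\frac1{2\pi}(\omega+\ddb u)$.

\begin{lemma}\label{lem:lelong}
If $c<s\leq0$ and $x\in B_c$, then $\nu(u_s,x)\geq\dfrac{s-c}{na}$.
\end{lemma}

\begin{proof}
Fix $0<\epsilon<s-c$ and put $\Lambda=na+\epsilon$. The forward trajectory of
$x$ stays in the compact set $\{f\leq c\}$, so it approaches the compact set
of critical points in $\{f\leq c\}$. By Lemma~\ref{lem:hessian}, these
critical points lie in the open set
\[
 U:=\{f<c+\epsilon\}\cap\{\nabla^2f<\Lambda g\}.
\]
Hence there are $r,t_0>0$ such that $U$ contains the metric ball of radius $r$
about $\gamma_t(x)$ for every $t\geq t_0$. Since
$u_s\leq u_s\circ\gamma_{t_0}$, we may replace $x$ by $\gamma_{t_0}(x)$ and
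assume that this holds for every $t\geq0$.

Let $0<d_g(x,y)<r$. Join $x$ to $y$ by a minimizing geodesic, and let $L(t)$
be the length of its image under $\gamma_t$. As long as $L(t)<r$, this image
lies in $U$, and $\mathcal L_{\frac12\nabla f}\,g=\nabla^2f$ gives
$L'\leq\frac12\Lambda L$. Therefore
\[
 \gamma_t(y)\in U
 \qquad\text{for}\qquad
 0\leq t<\frac1\Lambda\log\frac{r^2}{d_g(x,y)^2}.
\]
On this interval the integrand defining $u_s(y)$ is at most
$-(s-c-\epsilon)$, and elsewhere it is nonpositive. Thus
\[
 u_s(y)\leq\frac{s-c-\epsilon}{na+\epsilon}\,\log\frac{d_g(x,y)^2}{r^2}.
\]
Let $y\to x$ and then $\epsilon\to0$.
\end{proof}

\section{Uniform volume and entropy bounds}\label{sec:volume}

We first convert the Lelong number estimate into a volume estimate, and then
apply it to shrinkers and to Fano fibrations.

\subsection{The volume of the sublevel set}\label{subsec:sublevel}

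We use three classical facts from \cite[Chapter~III, \S\S4, 7, 8]{Dem}. The
first and third are due to Siu \cite{Siu}. Let $u$ be
$\omega$-plurisubharmonic, let $T=\frac1{2\pi}(\omega+\ddb u)$, and let
$\kappa>0$.
\begin{enumerate}[label=(P\arabic*)]
 \item\label{P1} The set $\{x:\nu(u,x)\geq\kappa\}$ is analytic.
 \item\label{P2} Suppose that $u$ is locally bounded outside an analytic set
 of dimension at most $n-m$. Then, starting from $T^0=1$, the formula
 \[
  2\pi\,T^{k+1}=\omega\wedge T^k+\ddb(uT^k),\qquad 0\leq k<m,
 \]
 defines closed positive currents, and $\nu(T^m,x)\geq\nu(u,x)^m$ for all $x$.
 \item\label{P3} Let $W$ be an irreducible analytic set of dimension $d$. If a
 closed positive current $\Theta$ of bidimension $(d,d)$ has Lelong number at
 least $\kappa$ at every point of $W$, then $\Theta\geq\kappa[W]$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{int:volume}]
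Put $\kappa=\frac1{n(n+1)}$ and divide $[-a,0]$ into $n+1$ equal parts:
\[
 s_j:=-a+\frac{ja}{n+1},\qquad 0\leq j\leq n+1.
\]
For $1\leq j\leq n+1$, the set $E_j:=\{x:\nu(u_{s_j},x)\geq\kappa\}$ is
analytic by \ref{P1}. Since $(s_j-s_{j-1})/(na)=\kappa$,
Lemmas~\ref{lem:psh} and~\ref{lem:lelong} give
\[
 B_{s_0}\subset E_1\subset B_{s_1}\subset E_2\subset\cdots
 \subset E_{n+1}\subset B_{s_{n+1}}\subset\{f\leq0\}\neq X.
\]
The set $B_{s_0}$ consists of the minimum points of $f$, so it is nonempty.
Thus the $n+1$ nested compact analytic sets $E_j$ have dimensions in
$\{0,\ldots,n-1\}$, and for some $1\leq j\leq n$ we have
\[
 \dim E_j=\dim E_{j+1}=:d.
\]

Let $W$ be a $d$-dimensional irreducible component of $E_j$. Set $m=n-d$,
$u=u_{s_j}$ and $T=\frac1{2\pi}(\omega+\ddb u)$. The function $u$ is locally
bounded outside $E_{j+1}$, and its Lelong numbers along $W$ are at least
$\kappa$. By \ref{P2} and \ref{P3}, the current $T^m$ is defined and
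\begin{equation}\label{eq:current}
 T^m\geq\kappa^m[W].
\end{equation}
The recursion in \ref{P2} also gives
\[
 (2\pi)^mT^m-\omega^m
 =\ddb\Bigl(u\sum_{k=0}^{m-1}(2\pi)^k\,T^k\wedge\omega^{m-1-k}\Bigr).
\]
The current in parentheses is supported in the compact set $\{f\leq s_j\}$,
which contains $W$, and $s_j<0$. Choose a smooth function $0\leq\zeta\leq1$
with compact support in $\{f<0\}$ and equal to $1$ near $\{f\leq s_j\}$. Pair
the last identity with $\zeta\omega^d$. The right side contributes zero,
because $\zeta\omega^d$ is closed near $\{f\leq s_j\}$. By \eqref{eq:current}
and \eqref{eq:degree},
\[
 \int_{\{f\leq0\}}\omega^n
 \geq\int_X\zeta\,\omega^n
 =(2\pi)^m\int_X\zeta\,T^m\wedge\omega^d
 \geq(2\pi\kappa)^m\int_W\omega^d
 \geq(2\pi)^n\kappa^m\geq(2\pi\kappa)^n.
 \qedhere
\]
\end{proof}

\subsection{Shrinkers}

\begin{proof}[Proof of Theorem~\ref{int:entropy}]
The first equation in \eqref{eq:shrinker} gives $[\omega]=2\pi c_1(X)$, and
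the second gives \eqref{eq:normalization}. On a complete shrinker, the
potential $f$ is proper and bounded below \cite[Theorem~1.1]{CaoZhou}, and the
vector field $\nabla f$ is complete \cite{ZHZhang}. So
Theorem~\ref{int:volume} applies. Since $e^{-f}\geq1$ on $\{f\leq0\}$,
\begin{equation}\label{eq:final}
 \frac1{(2\pi)^n}\int_Xe^{-f}\frac{\omega^n}{n!}
 \geq\frac1{(2\pi)^n\,n!}\int_{\{f\leq0\}}\omega^n
 \geq\frac1{\bigl(n(n+1)\bigr)^n\,n!}.
\end{equation}
The entropy bound follows from \eqref{eq:weighted-volume}.
\end{proof}

\subsection{Polarized Fano fibrations}

This subsection is not needed for Theorem~\ref{int:entropy}. Let
$(\pi:X\to Y,\xi)$ be a polarized Fano fibration in the sense of
\cite[Section~2]{SZ}, with $X$ smooth and with compact torus $\mathbb T$.
There is a closed equivariant embedding $X\subset\C^N\times\mathbb P^M$ such
that $\mathcal O(1)|_X=-\ell K_X$ for some $\ell\geq1$, and such that the
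coordinates $z_i$ of $\C^N$ have $\xi$-weights $\beta_i>0$. The complete
K\"ahler form
\[
 \omega=\bigl(\omega_{\C^N}+\ell^{-1}\omega_{\rm FS}\bigr)\big|_X
\]
is the curvature of a $\mathbb T$-invariant metric on $-K_X$, which we view as
a volume form $e^{-\phi}\omega^n$. Let $f$ be the Hamiltonian of the canonical
lift of $\xi$ to $-K_X$. It is characterized by
\begin{equation}\label{eq:canonical}
 \xi=J\nabla f,\qquad
 \Delta_\omega f+f-\tfrac12\langle\nabla f,\nabla\phi\rangle=0.
\end{equation}
We use the agreement of the algebraic and symplectic weighted volumes: the
algebraic weighted volume of $\xi$ equals
$(2\pi)^{-n}\int_Xe^{-f}\omega^n/n!$. See \cite[Proposition~5.9]{SZ}, and also
\cite[Theorem~5.5]{CE}.

\begin{proof}[Proof of Theorem~\ref{int:fibration}]
We have $[\omega]=2\pi c_1(X)$. The function $f$ differs from
$\sum_i\beta_i|z_i|^2$ by a bounded function, so it is proper and bounded
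below. Its gradient $-J\xi$ is holomorphic and complete, since the
complexified torus acts on $X$. Finally, \eqref{eq:canonical} implies
\eqref{eq:normalization}. Hence Theorem~\ref{int:volume} applies, and
\eqref{eq:final} gives the result.
\end{proof}

\end{document}
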